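\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\HH}{\mathcal H^{n-1}}

\begin{document}
\title[Upper bounds of nodal sets]
{A short proof of the upper bounds of nodal sets for bi-Laplace eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bounds of Lin and Zhu for the nodal sets of
biharmonic Steklov, buckling and clamped-plate eigenfunctions on real analytic
domains. All the problems are handled by one induction on derivatives and one
inequality for the logarithm of a holomorphic function. The elliptic theory
needed is the basic $L^2$ estimate on smooth domains. No lifting, analyticity
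theorem, Carleman estimate or doubling inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvalue problems for the bi-Laplacian describe the vibration and buckling of
thin plates, and one would like to know how fast the nodal sets of their
eigenfunctions can grow. Let $\Omega\subset\mathbb R^n$, $n\geq2$, be a bounded
connected domain with real analytic boundary and outer unit normal $\nu$. We
study the three biharmonic Steklov problems
\begin{align}
\triangle^2e_\lambda&=0\ \text{ in }\Omega,&
e_\lambda=\triangle e_\lambda-\lambda\partial_\nu e_\lambda&=0
\ \text{ on }\partial\Omega,\label{st1}\\
\triangle^2e_\lambda&=0\ \text{ in }\Omega,&
e_\lambda=\partial_\nu^2e_\lambda-\lambda\partial_\nu e_\lambda&=0
\ \text{ on }\partial\Omega,\label{st2}\\
\triangle^2e_\lambda&=0\ \text{ in }\Omega,&
\partial_\nu e_\lambda=\partial_\nu\triangle e_\lambda+\lambda^3e_\lambda&=0
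\ \text{ on }\partial\Omega,\label{st3}
\end{align}
together with the buckling problem
\begin{equation}\label{buck}
\triangle^2e_\lambda+\lambda\triangle e_\lambda=0\ \text{ in }\Omega,\qquad
e_\lambda=\partial_\nu e_\lambda=0\ \text{ on }\partial\Omega,
\end{equation}
and the clamped-plate problem
\begin{equation}\label{clamp}
\triangle^2e_\lambda=\lambda e_\lambda\ \text{ in }\Omega,\qquad
e_\lambda=\partial_\nu e_\lambda=0\ \text{ on }\partial\Omega.
\end{equation}
Eigenfunctions are real and not identically zero. By standard elliptic theory
they belong to $C^\infty(\overline\Omega)$, and the eigenvalues of each problem
are nonnegative and discrete. The value $\lambda=0$ occurs only in \eqref{st3},
where the eigenfunction is a constant and has no zeros.

For the Laplacian on a compact manifold, Yau conjectured that the nodal set has
Hausdorff measure comparable to $\sqrt\lambda$. Donnelly and Fefferman
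\cite{DF,DF1} proved this for real analytic manifolds, with or without boundary,
and Lin \cite{Lin} gave another proof of the upper bound. For smooth metrics,
Logunov \cite{Lo,Lo1} proved a polynomial upper bound and the conjectured lower
bound. Counterexamples to the conjectured upper bound in the smooth class were
recently reported in \cite{OA}. For harmonic Steklov eigenfunctions in the
analytic setting, see \cite{BL,Z,Zh}.

For operators of higher order, Kukavica \cite{Ku} obtained the optimal upper
bound for analytic regular elliptic eigenvalue problems, such as \eqref{clamp}.
He combined a regularity theorem for elliptic iterates with an estimate from
\cite{DF} on zeros of analytic functions. Related results for the biharmonic and
Robin problems are in \cite{TY,LTY1}. The clamped plate on smooth domains is
treated by Carleman estimates in the recent preprint \cite{LTY2}, and lower
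bounds for \eqref{st1}--\eqref{st3} are due to Chang \cite{C}.

Lin and Zhu \cite{LZ} remarked that Kukavica's method does not seem to apply to
\eqref{st1}--\eqref{buck}, and took a different route. They remove $\lambda$ by
adding variables, and extend the lifted function by the analyticity theorem of
Morrey and Nirenberg \cite{MN}, which requires the complementing condition for
each lifted problem. They then use Carleman estimates for each operator to obtain
three-ball and doubling inequalities, and finally count complex zeros. Their
results are the following.

\begin{theorem}\label{th1}
There is a constant $C=C(\Omega)$ such that every eigenfunction of \eqref{st1},
\eqref{st2} or \eqref{st3} satisfies
\[
\HH(\{x\in\Omega\mid e_\lambda(x)=0\})\leq C\lambda .
\]
\end{theorem}

\begin{theorem}\label{th2}
There is a constant $C=C(\Omega)$ such that every eigenfunction of \eqref{buck}
satisfies
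\[
\HH(\{x\in\Omega\mid e_\lambda(x)=0\})\leq C\sqrt\lambda .
\]
\end{theorem}

\begin{theorem}\label{th3}
There is a constant $C=C(\Omega)$ such that every eigenfunction of \eqref{clamp}
satisfies
\[
\HH(\{x\in\Omega\mid e_\lambda(x)=0\})\leq C\lambda^{1/4}.
\]
\end{theorem}

We prove these theorems by a single argument in two steps. Let $\mu$ be the power
of $\lambda$ in the bound to be proved. First, there is no need to remove
$\lambda$. In the usual proof of analyticity, each derivative that falls on a
coefficient or a cut-off function costs a factor $k$ at the $k$-th stage. A term
containing $\lambda$, in the equation or on the boundary, costs a factor $\mu$
for each derivative it lacks. So the same induction works with $k+\mu$ in place
of $k$, and gives a holomorphic extension bounded by $M=Ce^{\mu}$. Second, the
nonnegative function $w=\log(M/|e_\lambda|)$ satisfies a weak Harnack inequality
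on real cubes, and its infimum on a cube bounds the nodal measure there. Since
$w\leq C\mu$ at one point, the bound follows on every cube.

The ingredients have classical sources. The scheme of derivative bounds,
complexification and zero counting is that of \cite{DF,Ku}. The induction is the
one behind \cite{MN}, organized with powers of a single cut-off function, an idea
of Kato \cite{Ka} (see also \cite{Bl}). For interior derivative estimates in a
similar spirit, see \cite{J,Li}. Lemma \ref{zeros} combines a version of
\cite[Proposition 6.7]{DF} with a standard integral bound of Cartan type. Our
contribution is to arrange these ideas into a short direct proof covering all
five problems. None of the results just mentioned is assumed.

Section 2 contains the whole argument and the proof of Theorem \ref{th1}. In
Section 3 we read off Theorems \ref{th2} and \ref{th3}, and the bounds of
\cite{LZ} for polyharmonic operators. The letters $c,C,C_i$ denote positive
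constants that are independent of the eigenvalue, the eigenfunction and the
order $k$ of differentiation.

\section{Nodal sets for the biharmonic Steklov problems}

We first put the problems in a common form. Let $d=2m$ and $A_0=\triangle^m$, and
let $(A_1,\dots,A_m)$ be one of the systems of boundary operators
\[
(1,\partial_\nu,\dots,\partial_\nu^{m-1}),\qquad
(1,\triangle,\dots,\triangle^{m-1}),\qquad
(\partial_\nu,\partial_\nu\triangle)\ \text{ with }m=2 .
\]
Write $d_j=\ord A_j$. We use the standard estimate
\begin{equation}\label{ell}
\|v\|_{H^d(\Omega)}\leq C\Big(\|A_0v\|_{L^2(\Omega)}
+\sum_{j=1}^m\|A_jv\|_{H^{d-d_j-1/2}(\partial\Omega)}
+\|v\|_{H^{d-1}(\Omega)}\Big)
\end{equation}
for $v\in C^\infty(\overline\Omega)$, which holds on every bounded smooth domain;
see \cite{ADN} or \cite[Chapter 2, Theorem 5.1]{LM}. For the first system it is
the estimate for the Dirichlet problem. For the other two it follows by applying
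the Dirichlet or Neumann estimate for $\triangle$ to
$v,\triangle v,\dots,\triangle^{m-1}v$.

Let $\mu\geq1$, and let $u\in C^\infty(\overline\Omega)$ be a real solution of
\begin{equation}\label{gen}
(A_0+E_0)u=0\ \text{ in }\Omega,\qquad
(A_j+E_j)u=0\ \text{ on }\partial\Omega\quad(1\leq j\leq m).
\end{equation}
Here each $E_j$ is a finite sum of terms
\begin{equation}\label{lower}
\theta\,T,\qquad \ord T<d_j,\qquad|\theta|\leq\mu^{d_j-\ord T},
\end{equation}
where $\theta$ is a number and $T$ is a fixed differential operator with analytic
coefficients, on $\overline\Omega$ if $j=0$ and on $\partial\Omega$ otherwise.
Constants may depend on $\Omega$, $m$ and the operators $T$, but not on $\theta$,
$\mu$ or $u$.

Our first goal is the holomorphic extension. Set
$D(p,r)=\{z\in\mathbb C^n\mid\max_i|z_i-p_i|<r\}$.

\begin{proposition}\label{ext}
For each $p\in\overline\Omega$ there are $r>0$ and $C$ with the following
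property. If $u$ solves \eqref{gen} and $\|u\|_{H^{d-1}(\Omega)}=1$, then there
is a holomorphic function $F$ on $D(p,10r)$, real at real points, such that
\[
F=u\ \text{ on }\Omega\cap D(p,10r),\qquad|F|\leq Ce^{\mu}.
\]
\end{proposition}

We begin by choosing coordinates. If $p\in\partial\Omega$, after a rigid motion
we have $p=0$ and $\Omega=\{x_n>h(x')\}$ near $0$, with $h$ analytic, $h(0)=0$
and $\nabla h(0)=0$. If $p\in\Omega$, translate $p$ to $0$ and take $h=0$. Put
\[
y=\big(x',\,b(x_n-h(x'))\big).
\]
In a small ball $B=\{|y|<\rho\}$, the domain $\Omega$ becomes
$G=B\cap\{y_n>0\}$ in the first case and $G=B$ in the second. From now on
$\partial^\alpha$ refers to $y$.

The principal part $\sum_{|\beta|=d}a_\beta\partial^\beta$ of $A_0$ equals
$(\partial_1^2+\dots+\partial_{n-1}^2+b^2\partial_n^2)^m$ at $y=0$. There the
coefficient $a_*$ of $\partial_n^d$ is $b^{2m}$, and the other coefficients are
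nonnegative with sum $(n-1+b^2)^m-b^{2m}$. Hence we can fix $b$ large, and then
$\rho$ small, so that
\begin{equation}\label{dom}
a_*\geq1\ \text{ in }B,\qquad
\sum_{|\beta|=d,\ \beta_n<d}\ \sup_B|a_\beta/a_*|\leq\frac12 .
\end{equation}
We extend the coefficients of the boundary operators to $B$ as functions
independent of $y_n$. If $\rho$ is small, every coefficient $a$ of the operators
$A_j$ and $T$ satisfies
\begin{equation}\label{coef}
\sup_B|\partial^\gamma a|\leq C^{|\gamma|+1}|\gamma|!\qquad\text{for all }\gamma .
\end{equation}

Fix $\phi\in C_0^\infty(B)$ with $0\leq\phi\leq1$ and $\phi=1$ for
$|y|\leq\rho/2$, and set
\[
N_k=\max_{|\sigma|=k}\|\phi^k\partial^\sigma u\|_{L^2(G)},\qquad
N_0=\|u\|_{L^2(G)}.
\]
For a given $k\geq d$, we write $f\approx g$ if
\[
\|f-g\|_{L^2(G)}\leq\sum_{i=1}^k\big(C(k+\mu)\big)^iN_{k-i}.
\]
Since the sum starts at $i=1$, constant factors can be absorbed into $C$. So we
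may add a bounded number of such relations and multiply them by bounded
functions.

\begin{lemma}\label{leib}
Let $k\geq d$, $|\alpha|=k-d$ and $v=\phi^k\partial^\alpha u$. Let $a$ satisfy
\eqref{coef}, let $\ell=d-|\tau|-|\beta|\geq0$, and let $f$ be either of the
functions
\[
\partial^\tau(a\,\partial^\beta v),\qquad
\partial^\tau\big(\phi^k\partial^\alpha(a\,\partial^\beta u)\big).
\]
Then $f\approx a\,\phi^k\partial^{\alpha+\beta+\tau}u$ if $\ell=0$, and
$\mu^\ell f\approx0$ if $\ell\geq1$.
\end{lemma}

\begin{proof}
Carry out the $k-\ell$ differentiations one at a time by the product rule. In
each resulting term, some number $s$ of them fall on $\phi^k$, some number $q$
fall on $a$, and the remaining $k-i$ fall on $u$, where $i=\ell+s+q$. Only those
in $\partial^\tau$ and $\partial^\beta$ can reach $\phi^k$. Thus $s\leq d$, and
there are at most $2^d\binom kq\leq2^dk^q/q!$ terms with given $(s,q)$. A
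derivative of $\phi^k$ of order $s$ is bounded by
$Ck^s\phi^{k-s}\leq Ck^s\phi^{k-i}$. By \eqref{coef}, the terms of $\mu^\ell f$
with given $(s,q)$ therefore have total $L^2$ norm at most
\[
C^{q+1}\mu^\ell k^{s+q}N_{k-i}.
\]
For $i\geq1$ this is at most $(C(k+\mu))^iN_{k-i}$, and each $i$ comes from at
most $d+1$ pairs $(s,q)$. The value $i=0$ occurs only if $\ell=0$, and only for
the term $a\,\phi^k\partial^{\alpha+\beta+\tau}u$.
\end{proof}

By \eqref{lower}, the terms coming from $E_j$ fall under the case $\ell\geq1$ of
the lemma:
\begin{equation}\label{Ej}
\partial^\tau(\phi^k\partial^\alpha E_ju)\approx0
\qquad\text{for }|\alpha|=k-d,\quad|\tau|\leq d-d_j .
\end{equation}
Indeed, for a term $\theta a\,\partial^\beta$ of $E_j$ we have
$\ell\geq d_j-|\beta|\geq1$ and $|\theta|\leq\mu^{d_j-|\beta|}\leq\mu^\ell$.

\begin{proof}[Proof of Proposition \ref{ext}]
We claim that, for some $C_1\geq1$,
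\begin{equation}\label{rec}
N_k\leq\sum_{i=1}^k\big(C_1(k+\mu)\big)^iN_{k-i}\qquad(k\geq d).
\end{equation}
Choose $\sigma$ with $|\sigma|=k$ that attains the maximum defining $N_k$.

Suppose first that $\sigma_n\geq d$, so that
$\partial^\sigma=\partial^\alpha\partial_n^d$. Apply $\phi^k\partial^\alpha$ to
the equation $(A_0+E_0)u=0$ and divide by $a_*$. Lemma \ref{leib} and \eqref{Ej}
give
\[
\phi^k\partial^\sigma u\approx
-\sum_{|\beta|=d,\ \beta_n<d}\frac{a_\beta}{a_*}\,\phi^k\partial^{\alpha+\beta}u .
\]
By \eqref{dom}, the right side has norm at most $N_k/2$. Absorbing it yields
\eqref{rec}.

Suppose next that $\sigma_n<d$. Then $\sigma=\alpha+\beta$ with $|\beta|=d$ and
$\alpha_n=0$. Put
\[
v=\phi^k\partial^\alpha u,\qquad
g_j=A_jv-\phi^k\partial^\alpha(A_j+E_j)u .
\]
By \eqref{gen}, $g_0=A_0v$ in $G$. For $j\geq1$ we have $g_j=A_jv$ on
$\{y_n=0\}$, because $\partial^\alpha$ is tangential. (If $p\in\Omega$, then $v$
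vanishes near $\partial\Omega$ and we omit the indices $j\geq1$.) Extend $v$ and
$g_j$ by zero to $\Omega$. Then \eqref{ell} and the trace theorem give
\begin{equation}\label{loc}
\|v\|_{H^d(G)}\leq C\Big(\sum_{j}\|g_j\|_{H^{d-d_j}(G)}+\|v\|_{H^{d-1}(G)}\Big).
\end{equation}
For $|\tau|\leq d-d_j$, Lemma \ref{leib} shows that
$\partial^\tau A_jv\approx\partial^\tau(\phi^k\partial^\alpha A_ju)$, since the
leading terms are the same. With \eqref{Ej}, this gives
$\partial^\tau g_j\approx0$. The lemma with $a=1$ gives $\partial^\tau v\approx0$
for $|\tau|<d$. Thus \eqref{loc} implies $\partial^\beta v\approx0$. Using the
lemma once more, $\phi^k\partial^\sigma u\approx\partial^\beta v\approx0$, which
is \eqref{rec}.

The normalization of $u$ gives $N_k\leq C_0$ for $k<d$. Since
$\sum_{i\geq1}2^{-i}=1$, it follows from \eqref{rec} by induction that
\[
N_k\leq C_0\big(2C_1(k+\mu)\big)^k\qquad\text{for all }k\geq0 .
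\]
On the convex set $G'=G\cap\{|y|<\rho/2\}$ we have $\phi=1$. The Sobolev
embedding $H^n(G')\subset L^\infty(G')$ therefore gives, for $|\sigma|=k$,
\[
\sup_{G'}|\partial^\sigma u|\leq C\big(2C_1(k+n+\mu)\big)^{k+n}
\leq C_2^{k+1}k!\,e^{\mu},
\]
where we used $t^{k+n}\leq(k+n)!\,e^t$ and $(k+n)!\leq2^{k+n}k!\,n!$.

Consider the Taylor series of $u$ at $y=0$, and write $|z|_1=\sum|z_i|$. Its term
of degree $k$ at $z\in\mathbb C^n$, and its Lagrange remainder of order $k$ at
$z\in G'$, are both bounded by $C_2e^\mu(C_2|z|_1)^k$. So for $|z|_1<1/(2C_2)$
the series converges to a holomorphic function bounded by $2C_2e^\mu$, which
equals $u$ at the points of $G'$. We obtain $F$ by composing with the map
$x\mapsto y$, which is holomorphic in a fixed complex neighborhood of $p$.
\end{proof}

The next lemma both propagates lower bounds and measures the zero set.

\begin{lemma}\label{zeros}
Let $Q=p+(-r,r)^n\subset\mathbb R^n$. Let $F$ be holomorphic on $D(p,10r)$ and
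real on $Q$, with $|F|\leq1$. Put $w=-\log|F|$ and $Z=\{x\in Q\mid F(x)=0\}$.
Then
\begin{equation}\label{harn}
r^{-n}\int_Qw\,dx+r^{1-n}\HH(Z)\leq C(n)\inf_Qw .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. Let $I$ be the intersection of $Q$ with a line
parallel to a coordinate vector $\mathbf e_i$. We first show that
\begin{equation}\label{line}
\sharp(Z\cap I)+\frac1{2r}\int_Iw\leq Cw(x)\qquad\text{for all }x\in I.
\end{equation}
Assume $w(x)<\infty$. The function $f(z)=F(x+2rz\mathbf e_i)$ is holomorphic for
$|z|<9/2$, and $I$ corresponds to a subinterval of $(-1,1)$. Let
$\zeta_1,\dots,\zeta_L$ be the zeros of $f$ in $|z|<2$, with multiplicity.
Jensen's formula on $|z|=4$ gives $L\log2\leq w(x)$. Write
\[
f(z)=g(z)\prod_{l=1}^L\frac{2(z-\zeta_l)}{4-\overline{\zeta_l}z}.
\]
The factors in the product have modulus one on $|z|=2$. So in $|z|<2$ the
function $-\log|g|$ is harmonic and nonnegative, and its value at $0$ is at most
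$w(x)$. By Harnack's inequality,
\[
-\log|f(t)|\leq3w(x)+\sum_{l=1}^L\log\frac3{|t-\zeta_l|}\qquad(-1<t<1).
\]
Each summand has integral over $(-1,1)$ bounded by an absolute constant. This
proves \eqref{line}.

Applying \eqref{line} in each of the $n$ variables in turn, we get
$r^{-n}\int_Qw\leq Cw(x)$ for every $x\in Q$.

Every zero of $F$ has finite order, so $Z$ is covered by the countably many
smooth hypersurfaces $\{\partial^\gamma F=0,\ \nabla\partial^\gamma F\neq0\}$. On
a hypersurface, the Jacobians of the $n$ projections onto the coordinate
hyperplanes are the absolute values of the components of the unit normal, so
their sum is at least $1$. Let $I_{i,\xi}$ be the segment of $Q$ parallel to
$\mathbf e_i$ over a point $\xi$ of the corresponding face. The area formula, and
\eqref{line} averaged over $x\in I_{i,\xi}$, give
\[
\HH(Z)\leq\sum_{i=1}^n\int\sharp(Z\cap I_{i,\xi})\,d\xi
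\leq\frac Cr\int_Qw\,dx .
\]
Together with the bound on $\int_Qw$, this proves \eqref{harn}.
\end{proof}

\begin{proposition}\label{main}
Every solution $u\not\equiv0$ of \eqref{gen} satisfies
\[
\HH(\{x\in\Omega\mid u(x)=0\})\leq C\mu .
\]
\end{proposition}

\begin{proof}
Normalize $\|u\|_{H^{d-1}(\Omega)}=1$. Cover $\overline\Omega$ by finitely many
cubes $Q_j=p_j+(-r_j,r_j)^n$, with $p_j\in\overline\Omega$ and $r_j$ given by
Proposition \ref{ext}. This cover does not depend on $u$ or $\mu$. Let $F_j$ be
the corresponding extensions and $M=Ce^\mu$ a common bound for them. Put
\[
\omega_j=\inf_{Q_j}\log\frac M{|F_j|}.
\]
By Lemma \ref{zeros} applied to $F_j/M$, it suffices to show that
$\omega_j\leq C\mu$ for all $j$.

Cauchy's estimates for the $F_j$ give $\|u\|_{H^d(\Omega)}\leq Ce^\mu$. By the
interpolation inequality,
\[
1=\|u\|_{H^{d-1}(\Omega)}^d
\leq C\|u\|_{H^d(\Omega)}^{d-1}\|u\|_{L^2(\Omega)}
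\leq Ce^{(d-1)\mu}\sup_\Omega|u| .
\]
Hence $\omega_j\leq C\mu$ for at least one $j$.

If the open set $S=Q_i\cap Q_j\cap\Omega$ is nonempty, then $F_i=F_j=u$ on $S$,
and \eqref{harn} gives
\[
\omega_j\leq\frac1{|S|}\int_S\log\frac M{|u|}
\leq\frac1{|S|}\int_{Q_i}\log\frac M{|F_i|}\leq C\omega_i .
\]
Since $\Omega$ is connected, any two cubes of the cover are joined by a chain of
such overlaps. Therefore $\omega_j\leq C\mu$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $u=0$ on $\partial\Omega$, then
$\triangle u=\partial_\nu^2u+\kappa\,\partial_\nu u$ there, where $\kappa$ is the
sum of the principal curvatures, an analytic function on $\partial\Omega$. So the
three problems have the form \eqref{gen}--\eqref{lower} with $m=2$,
$\mu=\max\{1,\lambda\}$, $E_0=E_1=0$ and
\[
\begin{array}{lll}
\eqref{st1}:\quad&(A_1,A_2)=(1,\triangle),&E_2=-\lambda\partial_\nu,\\[1mm]
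\eqref{st2}:&(A_1,A_2)=(1,\triangle),&
E_2=-\lambda\partial_\nu-\kappa\partial_\nu,\\[1mm]
\eqref{st3}:&(A_1,A_2)=(\partial_\nu,\partial_\nu\triangle),\quad&E_2=\lambda^3 .
\end{array}
\]
The positive eigenvalues are bounded away from zero, so $\mu\leq C\lambda$ for
them, and Proposition \ref{main} gives the theorem. For $\lambda=0$ the nodal set
is empty.
\end{proof}

\section{Nodal sets for the buckling and clamped-plate problems}

For the remaining problems the eigenvalue appears only in the equation, so
$E_1=\dots=E_m=0$. All eigenvalues are positive and bounded away from zero.

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Proposition \ref{main} with $m=2$, $(A_1,A_2)=(1,\partial_\nu)$,
$E_0=\lambda\triangle$ and $\mu=\max\{1,\sqrt\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Apply Proposition \ref{main} with $m=2$, $(A_1,A_2)=(1,\partial_\nu)$,
$E_0=-\lambda$ and $\mu=\max\{1,\lambda^{1/4}\}$.
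\end{proof}

The polyharmonic bounds in \cite[Corollary 2]{LZ} follow in the same way.

\begin{corollary}
Let $e_\lambda$ be an eigenfunction of $(-\triangle)^me_\lambda=\lambda e_\lambda$
in $\Omega$, with either the Dirichlet conditions $\partial_\nu^je_\lambda=0$ or
the Navier conditions $\triangle^je_\lambda=0$ on $\partial\Omega$, for
$0\leq j<m$. Then
\[
\HH(\{x\in\Omega\mid e_\lambda(x)=0\})\leq C(\Omega,m)\,\lambda^{\frac1{2m}}.
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{main} with the first or the second system of boundary
operators, $E_0=(-1)^{m+1}\lambda$ and $\mu=\max\{1,\lambda^{1/(2m)}\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary
for solutions of elliptic partial differential equations satisfying general
boundary conditions. I, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{BL} K. Bellov\'a and F.-H. Lin, Nodal sets of Steklov eigenfunctions,
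arXiv:1402.4323.

\bibitem{Bl} S. Blatt, On the analyticity of solutions to non-linear elliptic
partial differential systems, arXiv:2009.08762.

\bibitem{C} J.-E. Chang, Lower bounds for nodal sets of biharmonic Steklov
problems, arXiv:1506.02070.

\bibitem{DF} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on
Riemannian manifolds, Invent. Math. 93 (1988), 161--183.

\bibitem{DF1} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions:
Riemannian manifolds with boundary, in: Analysis, et cetera, Academic Press,
1990, 251--262.

\bibitem{J} L. Jin, Semiclassical Cauchy estimates and applications,
arXiv:1302.5363.

\bibitem{Ka} K. Kato, New idea for proof of analyticity of solutions to analytic
nonlinear elliptic equations, SUT J. Math. 32 (1996), 157--161.

\bibitem{Ku} I. Kukavica, Nodal volumes for eigenfunctions of analytic regular
elliptic problems, J. Anal. Math. 67 (1995), 269--280.

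\bibitem{Li} L. Li, Upper bounds for nodal sets of Laplace eigenfunctions on
Denjoy--Carleman manifolds, arXiv:2611.37097.

\bibitem{Lin} F.-H. Lin, Nodal sets of solutions of elliptic and parabolic
equations, Comm. Pure Appl. Math. 44 (1991), 287--308.

\bibitem{LZ} F.-H. Lin and J. Zhu, Upper bounds of nodal sets for eigenfunctions
of eigenvalue problems, Math. Ann. 382 (2022); arXiv:2005.04079.

\bibitem{LM} J.-L. Lions and E. Magenes, Non-homogeneous boundary value problems
and applications, Vol. I, Springer, 1972.

\bibitem{LTY1} F. Liu, L. Tian and X. Yang, Measure upper bounds of nodal sets of
Robin eigenfunctions, arXiv:1801.02114.

\bibitem{LTY2} H. Liu, L. Tian and X. Yang, Sharp bounds for the nodal measure of
clamped plate eigenfunctions in smooth domains, arXiv:2611.21193.

\bibitem{Lo} A. Logunov, Nodal sets of Laplace eigenfunctions: polynomial upper
estimates of the Hausdorff measure, Ann. of Math. 187 (2018), 221--239.

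\bibitem{Lo1} A. Logunov, Nodal sets of Laplace eigenfunctions: proof of
Nadirashvili's conjecture and of the lower bound in Yau's conjecture, Ann. of
Math. 187 (2018), 241--262.

\bibitem{MN} C. B. Morrey and L. Nirenberg, On the analyticity of the solutions
of linear elliptic systems of partial differential equations, Comm. Pure Appl.
Math. 10 (1957), 271--290.

\bibitem{OA} OpenAI, Smooth counterexamples to Yau's nodal upper bound in
dimensions three and four, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{TY} L. Tian and X. Yang, Measure upper bounds for nodal sets of
eigenfunctions of the bi-harmonic operator, arXiv:1709.00153.

\bibitem{Z} S. Zelditch, Measure of nodal sets of analytic Steklov
eigenfunctions, arXiv:1403.0647.

\bibitem{Zh} J. Zhu, Geometry and interior nodal sets of Steklov eigenfunctions,
arXiv:1510.07300.

\end{thebibliography}

\end{document}
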